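\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\1}[1]{{\mathbf 1}\{#1\}}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RR}{{\mathcal R}_\omega}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\Po}{{\mathtt P}_{\!\omega}}
\newcommand{\Eo}{{\mathtt E}_\omega}
\newcommand{\e}{{\mathbf e}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\bo}{\bar\omega}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{A short proof of ballisticity for random walks in random
environment with unbounded jumps and for Knudsen billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

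\begin{abstract}
Comets and Popov proved a law of large numbers with positive speed for a
class of random walks with unbounded jumps in an ergodic environment
on~$\Z$, and for the Knudsen billiard with drift in a random tube of
dimension $d\geq 3$. We give short proofs of their theorems. The invariant
law of the environment seen from the particle is obtained from the
occupation measure of a long interval, using a first moment for the jumps
and a bound on the expected number of returns to the origin. For the
billiard, this bound follows from reversibility and the Cauchy--Schwarz
inequality. One further estimate extends the billiard theorem to $d=2$, a
case they left open.
\\[.3cm]\textbf{Keywords:} stochastic billiard, random walk in random
environment, unbounded jumps, Green function, point of view of the particle
\\[.3cm]\textbf{AMS subject classifications:} 60K37. Secondary: 60J05, 37A50
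\end{abstract}

\section{Introduction}
\label{s_intro}

In a Knudsen billiard, a particle flies freely in a domain and leaves the
wall, after each collision, in a random direction drawn from the cosine law
\cite{CPSV1}. When the domain is a stationary ergodic tube, the motion is
diffusive under suitable assumptions \cite{CPSV2}. Comets and Popov
\cite{CP} added a drift, by rejecting some of the flights directed to the
left, and showed that in dimension $d\geq3$ the particle then has a positive
speed. They derived this from a law of large numbers for random walks in
random environment (RWRE) on~$\Z$ whose jumps have polynomial tails.

The law of large numbers for nearest-neighbor RWRE on $\Z$ goes back to
Solomon \cite{Sol}. By an argument of Kozlov \cite{Koz}, the main task is to
find an absolutely continuous invariant law for the environment seen from
the particle. For bounded jumps and under Kalikow's condition, Rassoul-Agha
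\cite[Section~3]{RA} obtained its density as a weak limit of averaged Green
functions. For unbounded jumps, the proof in \cite{CP} truncates the walk,
proves a hitting estimate by induction on scales, builds regeneration
cycles, bounds their lengths and the resulting density from both sides, and
then removes the truncation. Faggionato, Gantert and Salvi \cite{FGS}
combined that scheme with electrical network estimates to study Mott
hopping in a field. Wang \cite{W} works without truncation, but with jump
probabilities of order $|y|^{-3-\eps}$, a more restrictive assumption than
that of~\cite{CP}.

In this paper we reprove the three theorems of \cite{CP} without any of the
steps just listed. We record the environments that the walk sees while it
is in $(-n,n)$, and divide by~$n$. The resulting measure has a bounded
density, because the Green function is bounded. It is almost invariant,
because the expected number of exits from the interval is bounded. It does
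not vanish in the limit, because the walk must travel a distance $n$ to get
out. The averaging idea is that of \cite{RA}, which is the closest
precedent; the last two observations are what allow unbounded jumps with
only a first moment.

For the billiard we keep the embedded RWRE introduced in \cite{CP}. There,
its transience condition is verified through spectral bounds on exit times,
backtracking estimates, a block construction and a supermartingale. We
observe instead that the embedded walk is itself reversible, so that the
classical bound for resistances in series gives what is needed. Since an
annealed first moment now suffices, the proof also reaches dimension two.

Section~\ref{s_results} contains the definitions and statements. The RWRE
is treated in Section~\ref{s_rwre} and the billiard in
Section~\ref{s_billiard}. No result of \cite{CP} is used.

\section{Formal definitions and results}
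\label{s_results}

The models and conditions are those of \cite{CP}. In both models, $\IP,\IE$
refer to the environment~$\omega$, and $\Po^x,\Eo^x$ to the walk started
at~$x$ in a fixed environment.

\subsection{Random billiards with drift}

Let $\e$ be the first coordinate vector of $\R^d$. Let $(\omega_t,t\in\R)$
be a random process whose values are nonempty open Lipschitz subsets of the
ball of radius $\widehat M$ in $\R^{d-1}$. We suppose that it is c\`adl\`ag
for the distance given by the volume of the symmetric difference, and that
it is stationary and ergodic under the shifts $(\theta_t,t\in\R)$. The tube
is $\omega=\{(t,u):u\in\omega_t\}$, and is supposed connected. Write $\nu$
for the surface measure on $\partial\omega$, $\RR$ for the set of points
where $\partial\omega$ is continuously differentiable, and $\nn(x)$ for the
inner unit normal at $x\in\RR$.

From $x\in\RR$, send a ray whose direction $w$ has the probability density
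$\gamma_d\,(w\cdot\nn(x))^+$ on the unit sphere. The first boundary point it
meets has law $K(x,y)\,\nu(dy)$, where
\[
 K(x,y)=\gamma_d\,
 \frac{\big((y-x)\cdot\nn(x)\big)\big((x-y)\cdot\nn(y)\big)}{\|x-y\|^{d+1}}
\]
if $x,y\in\RR$ see each other inside the tube, and $K(x,y)=0$ otherwise
\cite{CPSV1}. Note that $K$ is symmetric. The following conditions are
assumed $\IP$-a.s., with deterministic positive constants.

\medskip\noindent
\textbf{Condition L.} In the ball of radius $\tilde\eps$ around any boundary
point, the interior of $\omega$ is, in suitable orthonormal coordinates, the
region above the graph of an $\tilde L$-Lipschitz function, and this graph
passes through the point.

\medskip\noindent
\textbf{Condition R.} $\nu(\partial\omega\setminus\RR)=0$.

\medskip\noindent
\textbf{Condition P.} Whenever $x,y\in\RR$ and $|(x-y)\cdot\e|\leq2$, there
are $0\leq n\leq N-1$ and sets $B_1,\dots,B_n\subset\partial\omega$ of
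$\nu$-measure at least $\delta$ such that, with $B_0=\{x\}$ and
$B_{n+1}=\{y\}$, we have $K\geq\eps$ on $B_i\times B_{i+1}$ for
$0\leq i\leq n$.

\medskip
Fix $\lambda>0$. The Knudsen random walk with drift is the Markov chain
$(\xi_n)$ on $\RR$ with kernel
\[
 P(x,dy)=\hat K(x,y)\,\nu(dy)+\Theta(x)\,\delta_x(dy),\qquad
 \hat K(x,y)=e^{\lambda\min\{0,(y-x)\cdot\e\}}K(x,y),
\]
where $\Theta(x)\in[0,1]$ makes the total mass equal to one. Since
$e^{\lambda x\cdot\e}\hat K(x,y)$ is symmetric, $P$ is reversible for the
measure $\pi(dx)=e^{\lambda x\cdot\e}\nu(dx)$.

\begin{theo}[{\cite[Theorem 2.2]{CP}}]
\label{t_billiard}
Let $d\geq3$. There is a constant $\hat v\in(0,\infty)$ such that, for
$\IP$-a.e.\ $\omega$ and every $x\in\RR$,
\[
 \frac{\xi_n\cdot\e}{n}\to\hat v\qquad\text{$\Po^x$-a.s.}
\]
\end{theo}

The next statement answers the question raised after Theorem~2.2
in~\cite{CP}. No finite horizon assumption is made.

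\begin{theo}
\label{t_plane}
The conclusion of Theorem~\ref{t_billiard} also holds for $d=2$.
\end{theo}

\subsection{One-dimensional random walk in random environment}

Now let $\omega=(\omega_{x\,\cdot},x\in\Z)$ be a stationary ergodic sequence
of probability vectors on~$\Z$, with shift
$(\theta\omega)_{xy}=\omega_{x+1,y}$. For $\vr\in\{2,3,\dots,\infty\}$, the
walk $S^\vr$ moves as follows. At~$x$ it draws $y$ with probability
$\omega_{xy}$; it jumps to $x+y$ if $|y|<\vr$, and stays at $x$ otherwise.
Thus $S^\infty$ is the walk without truncation. We omit the starting point
from the notation when it is~$0$. We assume the following, $\IP$-a.s.\ and
with deterministic bounds.

\medskip\noindent
\textbf{Condition E.} $\omega_{01}\geq\tilde\eps$, where $\tilde\eps>0$.

\medskip\noindent
\textbf{Condition C.} $\sum_{|y|\geq s}\omega_{0y}\leq\gamma_1s^{-\alpha}$
for all $s\geq1$, where $\alpha>1$.

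\medskip\noindent
\textbf{Condition D.} $\sum_{k\geq0}\Po[S^\vr_k=x]\leq g_1(|x|)$ for all
$x\leq0$ and $\vr\geq\vr_0$, where $\vr_0$ is finite, $g_1$ is
non-increasing and $\sum_kkg_1(k)<\infty$.

\medskip
By Fatou's lemma, Condition~D for finite $\vr$ implies it for $\vr=\infty$.

\begin{theo}[{\cite[Theorem 2.3]{CP}}]
\label{t_lln}
For each $\vr\in[\vr_0,\infty]$ there is a constant $v_\vr>0$ such that
$S^\vr_n/n\to v_\vr$, $\Po$-a.s., for $\IP$-a.e.\ $\omega$.
\end{theo}

\begin{theo}[{\cite[Theorem 2.4]{CP}}]
\label{t_env}
For each $\vr\in[\vr_0,\infty]$, the Markov chain
$(\theta^{S^\vr_n}\omega)$ has exactly one invariant probability
$\IQ^\vr\ll\IP$. It is ergodic, and $v_\vr=\int\Eo S_1^\vr\,d\IQ^\vr$. As
$\vr\to\infty$, we have $\IQ^\vr\to\IQ^\infty$ weakly and
$v_\vr\to v_\infty$.
\end{theo}

\section{Proofs for RWRE}
\label{s_rwre}

We use a setting that will also serve for the billiard. Let $\theta$ be an
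invertible, measure-preserving, ergodic map of a probability space
$(\Omega,\IP)$. Let $S$ be a Markov chain on~$\Z$ whose transition
probabilities are measurable in $\omega$ and satisfy
$p_\omega(x+1,y+1)=p_{\theta\omega}(x,y)$. The environment seen from the
particle, $\bo_k=\theta^{S_k}\omega$, is a Markov chain with kernel
$Tf(\omega)=\sum_yp_\omega(0,y)f(\theta^y\omega)$. Put
\[
 \ell(\omega)=\Eo|S_1|,\qquad G_\omega(x,y)=\sum_{k\geq0}\Po^x[S_k=y].
\]

\begin{prop}
\label{p_main}
Suppose that $\IE\ell<\infty$ and that, $\IP$-a.s., $p_\omega(0,1)>0$ and
$G_\omega(0,0)\leq g$, where $g$ is a finite constant. Then $T$ has exactly
one invariant probability $\IQ\ll\IP$. It is ergodic and equivalent
to~$\IP$, and for $\IP$-a.e.\ $\omega$,
\[
 \frac{S_n}{n}\to v:=\int\Eo S_1\,d\IQ\qquad\text{$\Po$-a.s.}
\]
Moreover $d\IQ/d\IP\leq2g|v|$, so that $v\neq0$. If in addition
$\sum_{x\leq0}G_\omega(0,x)<\infty$ a.s., then $v>0$.
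\end{prop}

We shall use the following form of weak compactness. If
$0\leq\mu_n\leq C\,\IP$ are measures, then there is a measure
$\mu\leq C\,\IP$ such that, along a subsequence, $\mu_n(f)\to\mu(f)$ for all
$f\in L^1(\IP)$. Indeed, a subsequence of the densities converges weakly
in~$L^2$, and their uniform bound extends the convergence to test functions
in~$L^1$. We call $\mu$ a \emph{limit point} of $(\mu_n)$.

\medskip\noindent
\textit{Proof of Proposition~\ref{p_main}. Step 1: an invariant measure.}
Define
\[
 \mu_n(f)=\frac1n\,\IE\Eo\sum_{k\geq0}f(\bo_k)\1{|S_k|<n}
 =\frac1n\sum_{|y|<n}\IE\big[G_\omega(0,y)f(\theta^y\omega)\big].
\]
The Markov property at the first visit to $y$ gives
$G_\omega(0,y)\leq G_\omega(y,y)\leq g$. Hence $\mu_n\leq2g\,\IP$, and
$(\mu_n)$ has a limit point $\mu\leq2g\,\IP$.

The walk spends a finite expected time in $(-n,n)$, so it leaves this
interval. Its jumps up to the first exit start in the interval and have
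total length at least~$n$. Therefore
\[
 \mu_n(\ell)=\frac1n\,\IE\Eo\sum_{k\geq0}|S_{k+1}-S_k|\,\1{|S_k|<n}\geq1.
\]
Since $\ell\in L^1(\IP)$, we get $\mu(\ell)\geq1$, and so $\mu\neq0$.

Next, for $0\leq f\leq1$,
\begin{align*}
 \mu_n(Tf)&=\frac1n\,\IE\Eo\sum_{k\geq0}f(\bo_{k+1})\1{|S_k|<n}\\
 &\leq\mu_n(f)+\frac1n\,\IE\Eo\sum_{k\geq0}\1{|S_k|<n\leq|S_{k+1}|}\\
 &\leq\mu_n(f)+\frac gn\sum_{|y|<n}\IE\Po\big[|y+S_1|\geq n\big]
 \;\leq\;\mu_n(f)+\frac gn\,\IE\ell.
\end{align*}
The last inequality holds because a translation by $z$ moves at most $|z|$
sites out of an interval. Thus $\mu(Tf)\leq\mu(f)$, and replacing $f$ by
$1-f$ gives equality. So $\IQ=\mu/\mu(1)$ is an invariant probability with a
bounded density.

\medskip\noindent
\textit{Step 2: ergodicity and uniqueness.} This is Kozlov's argument
\cite{Koz}, and it applies to any invariant probability $\IQ=h\,\IP$. Since
$\theta$ is ergodic, an event $A$ with $A\subset\theta^{-1}A$ up to a null
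set has $\IP$-probability $0$ or~$1$. By invariance,
\[
 0=\IQ[h=0]\geq\IE\big[h(\omega)\,p_\omega(0,1)\,\1{h(\theta\omega)=0}\big].
\]
So $\{h>0\}$ is such an event, and $\IQ$ is equivalent to~$\IP$.

The sequence $X_k=(\bo_k,S_{k+1}-S_k)$ is stationary under $\IQ\otimes\Po$.
Let $B$ be a shift-invariant measurable set of sequences, and put
$\varphi(\omega)=\Po[X\in B]$. Then
\[
 \varphi(\bo_k)=\Po[X\in B\mid S_0,\dots,S_k]\to\1{X\in B}\qquad\text{a.s.}
\]
Each $\bo_k$ has law $\IQ$, so $\varphi\in\{0,1\}$ a.s. Also
$\varphi(\omega)=T\varphi(\omega)\geq p_\omega(0,1)\varphi(\theta\omega)$,
so $\{\varphi=0\}$ has probability $0$ or~$1$. Hence $X$ is ergodic. By
Birkhoff's theorem and the equivalence of $\IQ$ and $\IP$, the frequency of
visits of $(\bo_k)$ to an event $A$ is $\IP\otimes\Po$-a.s.\ equal to
$\IQ[A]$. This determines~$\IQ$.

\medskip\noindent
\textit{Step 3: the speed.} The increments of $S$ are integrable under
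$\IQ\otimes\Po$, since $d\IQ/d\IP$ is bounded. Birkhoff's theorem gives
$S_n/n\to v$. Let $b>|v|$. Almost surely, for large~$n$, we have $|S_k|<n$
for all $k\leq n/b$. Fatou's lemma then gives $\mu(1)\geq1/b$, whence
$d\IQ/d\IP\leq2gb$. Now let $b\downarrow|v|$. Finally, if
$\sum_{x\leq0}G_\omega(0,x)<\infty$, then $S_n$ is eventually positive,
which excludes $v<0$.
\qed

\noindent
\textit{Proof of Theorems~\ref{t_lln} and~\ref{t_env}.}
By Conditions E, C and~D, all the hypotheses of Proposition~\ref{p_main}
hold for each $S^\vr$, $\vr\in[\vr_0,\infty]$, with $g=g_1(0)$ and
$\ell\leq M:=\gamma_1\sum_{s\geq1}s^{-\alpha}$. Only the limits as
$\vr\to\infty$ remain to be proved.

The proposition gives $\IQ^\vr\leq2gM\,\IP$. If $T^\vr$ is the kernel
associated with $S^\vr$ and $0\leq f\leq1$, then
\[
 |\IQ^\vr(T^\infty f)-\IQ^\vr(f)|=|\IQ^\vr(T^\infty f-T^\vr f)|
 \leq\gamma_1\vr^{-\alpha}.
\]
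So every limit point of $(\IQ^\vr)$ is an absolutely continuous
$T^\infty$-invariant probability, and must equal $\IQ^\infty$. Thus
$\IQ^\vr(f)\to\IQ^\infty(f)$ for every $f\in L^1(\IP)$, which implies weak
convergence. Taking $f(\omega)=\Eo S_1^\infty$, we obtain
\[
 |v_\vr-v_\infty|\leq|\IQ^\vr(f)-\IQ^\infty(f)|
 +2gM\,\IE\sum_{|y|\geq\vr}|y|\,\omega_{0y}\to0.
\]
\qed

\section{Proofs for the random billiard}
\label{s_billiard}

Here $d\geq2$, and $c,C$ are positive deterministic constants; $C$ may
change from line to line.

We first cut the tube into slabs. For a measurable ergodic flow on a
probability space with separable $L^2$, the time-$a$ map is ergodic for all
but countably many~$a$ \cite{PS}. This applies to the shifts of the tube,
which is a c\`adl\`ag process in a separable metric space. Fix $a\in(0,1]$
such that $\theta:=\theta_a$ is ergodic, and set
\[
 U_j=\{x\in\RR:\ ja\leq x\cdot\e<(j+1)a\},\qquad
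 \bar P=\frac1N\sum_{k=1}^NP^k.
\]

\begin{lmm}
\label{l_geometry}
There is $c\in(0,1)$ such that, $\IP$-a.s., for all $j\in\Z$ and $x\in U_j$,
\[
 \bar P(x,\cdot)\geq c\,\nu\ \text{ on }U_j\cup U_{j+1},
 \qquad c\leq\nu(U_j)\leq1/c.
\]
\end{lmm}

\noindent
\textit{Proof.}
Since $K(z,z')\leq\gamma_d\|z-z'\|^{1-d}$, the inequality $K(z,z')\geq\eps$
bounds $\|z-z'\|$, and so implies $\hat K(z,z')\geq\eps'$ for a constant
$\eps'>0$. By Condition~P, for each $y\in U_j\cup U_{j+1}$ there is $n<N$
such that the $(n+1)$-fold iterate of $\hat K$ at $(x,y)$ is at least
$(\eps')^{n+1}\delta^n$. This gives the first claim, and with it
$1\geq\bar P(x,U_j)\geq c\,\nu(U_j)$.

The slices are nonempty and bounded, so some boundary point has first
coordinate $(j+\frac12)a$. By Condition~L, the part of $\partial\omega$
within distance $a/2$ of this point contains a graph over a
$(d-1)$-dimensional ball of fixed radius. With Condition~R, this bounds
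$\nu(U_j)$ from below.
\qed

Write $\pi_j=\pi(U_j)$, and let $\sigma_j=\pi(\,\cdot\cap U_j)/\pi_j$. By
the lemma,
\begin{equation}
\label{e_weights}
 c\,e^{\lambda aj}\leq\pi_j\leq c^{-1}e^{\lambda a(j+1)}.
\end{equation}
In particular $\sigma_j\leq c^{-1}e^\lambda\nu$. Let $\Pi$ be the kernel
that resamples a point within its slab: $\Pi(x,\cdot)=\sigma_j$ for
$x\in U_j$. With $r=c^2e^{-\lambda}$, the lemma shows that
\[
 \bar P=r\Pi+W,
\]
where $W$ is a nonnegative kernel of mass $1-r$. Both $\bar P$ and $\Pi$ are
reversible for~$\pi$. Hence so are $W$ and the Markov kernel
$V=r\sum_{k\geq0}W^k$.

We now construct the embedded walk of \cite{CP}, by Nummelin's splitting
\cite{Num}. Let $0=J_0<J_1<\cdots$ be independent of $\xi$, with i.i.d.\
increments uniform on $\{1,\dots,N\}$. The chain $Y_k=\xi_{J_k}$ has kernel
$\bar P$. At time $J_k$, $k\geq1$, toss a coin with success probability
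$\beta(Y_{k-1},Y_k)$, where $\beta(x,\cdot)\in[0,1]$ is the density of
$r\Pi(x,\cdot)$ with respect to $\bar P(x,\cdot)$. Given the history up to
time $J_{k-1}$, the chain $Y$ moves to $dy$ with a success with probability
$r\Pi(Y_{k-1},dy)$, and with a failure with probability $W(Y_{k-1},dy)$. In
particular, the outcomes of the tosses are i.i.d.\ Bernoulli$(r)$.

Let $\tau_0=0$, and let $\tau_1<\tau_2<\cdots$ be the times $J_k$ of the
successes. These are stopping times for the filtration that records the
walk and the tosses made so far, and in this filtration $\xi$ is still
Markov with kernel~$P$. The strong law for $(J_k)$ and for the tosses, and
the bound $J_k\leq Nk$, give
\begin{equation}
\label{e_times}
 \frac{\tau_m}{m}\to\frac{N+1}{2r}\quad\text{a.s.},\qquad
 \Po^x[\tau_1>n]\leq Cq^n,\quad\text{where }q=(1-r)^{1/N}.
\end{equation}
Summing over the number of failures before the first success, we find
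\begin{equation}
\label{e_mixture}
 \Po^x[\xi_{\tau_1}\in\cdot\,]=\sum_{k\geq0}rW^k\Pi(x,\cdot)
 =\sum_jV(x,U_j)\,\sigma_j.
\end{equation}

From now on, $\Po$ and $\Eo$ without superscript mean that $\xi_0$ has law
$\sigma_0$. Let $S_m$ be the index of the slab containing $\xi_{\tau_m}$. By
\eqref{e_mixture} and induction, the law of $\xi_{\tau_m}$ given
$S_0,\dots,S_m$ is $\sigma_{S_m}$. So $S$ is a Markov chain started at~$0$,
with
\[
 p_\omega(i,j)=\frac1{\pi_i}\int_{U_i}V(x,U_j)\,\pi(dx).
\]
A shift of the tube multiplies $\pi$ by a constant, which cancels in
$\sigma_j$ and in this formula. Thus $S$ is an RWRE in the sense of
Section~\ref{s_rwre}. Since $V$ is reversible, and
$V(x,U_{i+1})\geq rW(x,U_{i+1})=r\bar P(x,U_{i+1})$ for $x\in U_i$, we have
\begin{equation}
\label{e_reversible}
 \pi_i\,p_\omega(i,j)=\pi_j\,p_\omega(j,i),\qquad p_\omega(i,i+1)\geq rc^2.
\end{equation}
These two facts control the Green function: the resistance from $0$ to
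infinity is at most that of the path $0,1,2,\dots$ (cf.\ \cite{DS}).

\begin{lmm}
\label{l_green}
There is a constant $g$ such that, $\IP$-a.s., $G_\omega(0,0)\leq g$ and
$\sum_{j\leq0}G_\omega(0,j)<\infty$.
\end{lmm}

\noindent
\textit{Proof.}
Let $u(i)$ be the expected number of visits of $S$ to $0$ before it leaves
$[-n,n]$, starting from~$i$. The function $u$ is finite by
\eqref{e_reversible}, vanishes outside $[-n,n]$, and satisfies
$u-p_\omega u=\mathbf 1_{\{0\}}$ on $[-n,n]$. Multiply this equation by
$\pi_iu(i)$ and sum over~$i$. Using \eqref{e_reversible}, and then the
Cauchy--Schwarz inequality for $u(0)=\sum_{i\geq0}(u(i)-u(i+1))$, we get
\begin{align*}
 \pi_0u(0)&=\frac12\sum_{i,j}\pi_i\,p_\omega(i,j)\big(u(i)-u(j)\big)^2\\
 &\geq rc^2\sum_{i\geq0}\pi_i\big(u(i)-u(i+1)\big)^2
 \geq\frac{rc^2\,u(0)^2}{\sum_{i\geq0}1/\pi_i}.
\end{align*}
So $u(0)\leq(rc^2)^{-1}\sum_{i\geq0}\pi_0/\pi_i$, which is at most a
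constant $g$ by \eqref{e_weights}. Letting $n\to\infty$ proves the first
claim. The second follows from \eqref{e_weights} and
$G_\omega(0,j)=(\pi_j/\pi_0)\,G_\omega(j,0)\leq g\,\pi_j/\pi_0$.
\qed

\noindent
\textit{Proof of Theorem~\ref{t_billiard}.}
Put $\Delta_n=|(\xi_{n+1}-\xi_n)\cdot\e|$ and
$D_m=\sum_{\tau_m\leq n<\tau_{m+1}}\Delta_n$. A chord of the tube longer
than $s\geq1$ has its direction in the set $A_s$ of unit vectors whose
component orthogonal to $\e$ has norm at most $2\widehat M/s$. This set has
surface measure at most $Cs^{1-d}$. By the cosine law,
\begin{equation}
\label{e_tail}
 \psi_s(x):=\Po^x[\Delta_0>s]\leq Cs^{1-d}\qquad(x\in\RR,\ s\geq1).
\end{equation}
For $d\geq3$ it follows that $\Eo^x\Delta_0\leq C$. The Markov property and
\eqref{e_times} then give $\Eo[\Delta_n;\tau_1>n]\leq Cq^n$, and summing
over $n$ yields
\begin{equation}
\label{e_moment}
 \IE\Eo D_0<\infty.
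\end{equation}
This is the only place where $d\geq3$ is used.

We have $|S_1|\leq1+D_0/a$. By \eqref{e_reversible}, \eqref{e_moment} and
Lemma~\ref{l_green}, Proposition~\ref{p_main} applies to~$S$, and
$S_m/m\to v\in(0,\infty)$ a.s.

Given $\omega$ and $S_m$, the variable $D_m$ has the law of $D_0$ in the
tube $\theta^{S_m}\omega$. Under $\IQ\otimes\Po$, the $D_m$ are therefore
identically distributed. They are integrable by \eqref{e_moment}, since
$d\IQ/d\IP$ is bounded. By the Borel--Cantelli lemma $D_m/m\to0$ a.s., and
this also holds under the equivalent measure $\IP\otimes\Po$. For
$\tau_m\leq n<\tau_{m+1}$ we have $|\xi_n\cdot\e-aS_m|\leq a+D_m$. Together
with \eqref{e_times}, this gives
\[
 \frac{\xi_n\cdot\e}{n}\to\hat v:=\frac{2rav}{N+1}
 \qquad\text{$\Po$-a.s., for $\IP$-a.e.\ $\omega$.}
\]
By stationarity, for a.e.\ $\omega$ the same limit holds from all the
initial laws $\sigma_j$. By \eqref{e_mixture} and the Markov property at
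$\tau_1$, it then holds from every $x\in\RR$.
\qed

This completes the proofs of the theorems of \cite{CP}. The planar case
needs one more estimate.

\medskip\noindent
\textit{Proof of Theorem~\ref{t_plane}.}
It suffices to prove \eqref{e_moment} for $d=2$. We first improve
\eqref{e_tail} on average, by the area computation behind the classical mean
free path formula. Let $s\geq1$ and
$U=U_0\cup\dots\cup U_{\lceil s\rceil-1}$. For a unit vector $w$, let $F_w$
be the set of $x\in U$ such that $w\cdot\nn(x)>0$ and the segment
$x+(0,s]w$ avoids $\partial\omega$. These segments are disjoint, since
otherwise one would contain the starting point of another. Their union has
area $s\int_{F_w}w\cdot\nn\,d\nu$, and lies in a rectangle with sides $4s$
and $2\widehat M$. Hence
\[
 \int_U\psi_s\,d\nu\leq\gamma_2\int_{A_s}\int_{F_w}w\cdot\nn\,d\nu\,dw
 \leq\frac Cs,
\]
and stationarity gives $\IE\int_{U_0}\psi_s\,d\nu\leq Cs^{-2}$.

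Next, $\nu P\leq2\nu$, because $\Theta\leq1$, $\hat K\leq K$ and $K$ is
symmetric. Shifting the $j$th term below by $ja$, we obtain
\begin{align*}
 \IE\int_{U_0}P^n\psi_s\,d\nu
 &=\sum_j\IE\int_{U_0}P^n(\psi_s\mathbf 1_{U_j})\,d\nu
 =\sum_j\IE\int_{U_{-j}}P^n(\psi_s\mathbf 1_{U_0})\,d\nu\\
 &\leq2^n\,\IE\int_{U_0}\psi_s\,d\nu\leq C2^ns^{-2}.
\end{align*}
Since $\sigma_0\leq C\nu$, this bounds $\IE\Po[\Delta_n>s]$. Using also
\eqref{e_times}, \eqref{e_tail} and the Markov property at time~$n$, we have
\[
 \IE\Po[\tau_1>n,\ \Delta_n>s]\leq C\min\{q^ns^{-1},\,2^ns^{-2}\}
 \qquad(s\geq1).
\]
For $s<1$ the left side is at most $Cq^n$. Integrate over $s$, using the
first term of the minimum up to $s=(2/q)^n$ and the second beyond. This
gives $\IE\Eo[\Delta_n;\tau_1>n]\leq C(n+1)q^n$, and \eqref{e_moment}
follows by summing over~$n$.
\qed

\end{document}
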